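\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{quest}[theo]{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\U}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\wid}{wd}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Differentiability of limit surfaces]{Differentiability of limit surfaces of locally uniform random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among $n$ random points with density $\rho$ in the plane, the largest union of $\lfloor r\sqrt n\rfloor$ decreasing subsets is described, for large $n$, by a maximizer of a variational integral. Sj\"ostrand proved that there is a continuous maximizer if $\rho$ is bounded and has bounded support, and he asked whether regularity of $\rho$ yields a differentiable one. We show that there is a continuously differentiable maximizer, for every $r$, if $\rho$ has bounded support and $\sqrt\rho\in W^{1,p}(\R^2)$ for some $p>2$. This includes all compactly supported $C^{1,1}$ densities, whatever their zero sets.

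The statement is false for $p=2$ and for Lipschitz densities. A H\"older continuous density need not have any differentiable maximizer, and a $C^\infty$ density need not have a twice differentiable one. We also answer Sj\"ostrand's question about increasing functions of more than two variables.
\end{abstract}

\maketitle

\section{Introduction}
Draw $n$ independent points from a probability density $\rho$ on the plane and read their heights from left to right. The relative order of the heights is a random permutation, which is called \emph{locally uniform}. Its decreasing subsequences are the sets of points that run from north-west to south-east.

If $\rho$ is constant on the unit square, the permutation is uniform. The size of the largest union of $\lfloor r\sqrt n\rfloor$ decreasing subsequences is then given by Greene's theorem \cite{Greene} and the limit shape of Logan--Shepp \cite{LS} and Vershik--Kerov \cite{VK}. For nonuniform $\rho$, Deuschel and Zeitouni \cite{DZ} located the longest monotone subsequence by a variational problem for curves. Sj\"ostrand \cite{S1} located the largest union by a variational problem for surfaces: the subsequences follow the level curves of a maximizer of a certain functional $F_\rho$.

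In \cite[Theorem~2.7]{S2} he proved that $F_\rho$ has a continuous maximizer if $\rho$ is bounded and has bounded support. We know of no stronger regularity result. He also gave a discontinuous density without a differentiable maximizer, and asked whether continuity or higher regularity of $\rho$ ensures a maximizer that is differentiable, or better. We answer this question. Continuity is not enough, $C^{1,1}$ regularity gives a $C^1$ maximizer, and no amount of smoothness guarantees a $C^2$ maximizer.

Several other degenerate problems in the plane are known to have $C^1$ solutions. De Silva and Savin \cite{DS} treated surface tensions of random tilings, and Savin \cite{Savin} treated $\infty$-harmonic functions. Where all the random points are collected, our problem becomes a Hamilton--Jacobi inequality, and for such inequalities $C^1$ and $C^{1,1}$ solutions were constructed by Fathi and Siconolfi \cite{FS} and by Bernard \cite{Bernard}. These theorems do not apply to $F_\rho$. Its integrand depends on the position through a coefficient that may vanish, and there is no bound on the gradient to start from.

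\section{Terminology and results}
We order $\R^2$ coordinatewise. A finite set is \emph{increasing} if it can be listed so that both coordinates increase strictly, and \emph{decreasing} if it can be listed so that $x$ increases and $y$ decreases strictly. A union of $k$ such sets is \emph{$k$-increasing} or \emph{$k$-decreasing}. An order-preserving real function is \emph{doubly increasing}. Such functions are differentiable almost everywhere \cite{BH}. We write $\osc=\sup-\inf$, and $\U_r(A)$ for the set of doubly increasing functions $u$ on $A$ with $\osc u\le r$.

Take a Poisson process of intensity $\gamma$ in a rectangle whose sides of slope $1$ have length $1$ and whose sides of slope $-1$ are long. As $\gamma$ and the long sides tend to infinity, the proportion of the points in a largest $\lfloor r\sqrt\gamma\rfloor$-decreasing subset tends to a limit $\Phi(r)$. Put $\phi(\lambda):=\Phi(\sqrt2\lambda)$. For a bounded open set $\Omega$ and an integrable $\rho\ge0$ on $\Omega$, Sj\"ostrand's functional is
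\[
F_\rho(u):=\int_{\{\rho>0\}}\rho\,\phi\Bigl(\sqrt{u_xu_y/\rho}\Bigr)\,dx\,dy .
\]
By a \emph{maximizer} we mean a maximizer of $F_\rho$ over $\U_r(\Omega)$. We use the following facts from \cite{S1}.

\begin{theo}[Sj\"ostrand]\label{th:facts}
\leavevmode
\begin{enumerate}
\item[(a)] $\Phi$ is increasing and concave, with values in $[0,1]$ and $\Phi(0)=0$.
\item[(b)] In a Poisson process of intensity $\gamma\rho$ on $\Omega$, the size of a largest $\lfloor r\sqrt\gamma\rfloor$-decreasing subset, divided by $\gamma$, tends in probability to $\max_{\U_r(\Omega)}F_\rho$ as $\gamma\to\infty$.
\item[(c)] A bounded doubly increasing function on a subset of $\R^2$ has a doubly increasing extension to $\R^2$ with the same infimum and supremum.
\end{enumerate}
\end{theo}

Here is our main result.

\begin{theo}\label{th:main}
Let $\rho$ be a probability density on a bounded open set $\Omega$, extended by zero to the plane. Suppose that $\sqrt\rho\in W^{1,p}(\R^2)$ for some $p>2$. Then, for every $r\ge0$, there is a maximizer that is the restriction of a $C^1$ function on $\R^2$ with bounded gradient.
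\end{theo}

\begin{coro}\label{cor:main}
For every $r\ge0$ there is a maximizer in $C^1(\Omega)$ in each of the following cases.
\begin{enumerate}
\item[(a)] The extension of $\rho$ by zero belongs to $C^{1,1}(\R^2)$.
\item[(b)] $\Omega=(0,1)^2$ and $\sqrt\rho\in W^{1,p}(\Omega)$ for some $p>2$. For instance, $\rho$ may be any Lipschitz density that is bounded away from zero.
\end{enumerate}
\end{coro}

The next theorem shows that the range $p>2$ is optimal, and that $C^1$ cannot be replaced by $C^2$.

\begin{theo}\label{th:sharp}
Let $\Omega=(-3,3)^2$. Each of the following holds for some $r>0$ and some probability density $\rho$ with compact support in $\Omega$.
\begin{enumerate}
\item[(a)] $\rho$ is H\"older continuous with every exponent less than $1$, and no maximizer is differentiable at the origin.
\item[(b)] $\rho$ is continuous, and no maximizer is H\"older continuous near the origin with an exponent greater than $1/2$.
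\item[(c)] $\rho$ is Lipschitz, and no maximizer is $C^1$.
\item[(d)] $\sqrt\rho\in W^{1,2}(\R^2)$, and no maximizer is differentiable at the origin.
\item[(e)] $\rho$ is $C^\infty$, and no maximizer is twice differentiable at the origin.
\end{enumerate}
\end{theo}

The maximizer constructed in \cite{S2} is H\"older continuous with exponent $1/2$, by Lemma~4.10 there. Part (b) shows that this exponent cannot be raised under the hypotheses of that paper. We also settle the other open problem of \cite{S2}, its Question~7.1.

\begin{theo}\label{th:dim}
Let $u:\R_{\ge0}^n\to\R_{\ge0}$ be increasing in each variable, and let $K>0$. Then there is a continuous function $\tilde u$, increasing in each variable, such that $0\le\tilde u\le u$, and such that $\prod_i\partial_i\tilde u\ge K$ at every point where $\tilde u$ is differentiable and $\tilde u\ne u$.
\end{theo}

Our proofs need the explicit form of $\Phi$ that was predicted in \cite[Conj.~3.5]{S1}. We do not assume it, but derive it as an auxiliary step from published results.

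\begin{prop}\label{pr:phi}
We have $\phi(\lambda)=2\lambda-\lambda^2$ for $0\le\lambda\le1$, and $\phi(\lambda)=1$ for $\lambda\ge1$.
\end{prop}

Section~\ref{sec:idea} describes the method, and Section~\ref{sec:phi} proves Proposition~\ref{pr:phi}. Section~\ref{sec:est} contains the estimates from which Theorem~\ref{th:main} is deduced in Section~\ref{sec:main}. Theorems~\ref{th:sharp} and \ref{th:dim} are proved in Sections~\ref{sec:sharp} and \ref{sec:dim}, and Section~\ref{sec:open} lists what remains open. A reader who accepts Proposition~\ref{pr:phi} can skip Section~\ref{sec:phi}.

\section{What stands in the way?}\label{sec:idea}
This section is informal. In \cite{S2}, an arbitrary doubly increasing function is repaired without decreasing $F_\rho$. A function with a kink usually cannot be repaired in this way, so we must use the Euler--Lagrange equation. Write $\nabla u=\lambda(P,Q)$ with $PQ=\rho$. Where $0<\lambda<1$ the equation is an elliptic system for $(\lambda,P)$. It degenerates at $\lambda=0$ and at $\lambda=1$, where it controls $P$ in a single direction only. It also degenerates wherever $\rho$ vanishes.

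Two features compensate for this. First, the Jacobian of $(\lambda,P^2)$ is nonnegative up to an error of size $|\nabla\sqrt\rho|^2$. This gives energy estimates, much as a determinant identity does for $\infty$-harmonic functions in the work of Koch, Zhang and Zhou \cite{KZZ}. Second, the controlled direction depends on the value of $P$. In suitable coordinates the level curves of $P$ are therefore almost straight, with different slopes at different levels. Since they cannot cross, $P$ must be continuous.

A last obstacle is that $\lambda$ may be unbounded near the zeros of $\rho$. But $F_\rho$ does not see the excess of $\lambda$ over $1$, and we remove this excess by averaging a sequence of $C^1$ functions.

\section{The function $\Phi$}\label{sec:phi}
Tile the cylinder $\R^2/\Z(1,-1)$ by the images $C_j$ of the squares $[0,1)\times[-j,1-j)$. For a finite subset of the cylinder, let $I_k$ be the largest number of its points that can be covered by the images of $k$ increasing sets. Let $f^\nu$ be the number of standard Young tableaux of shape $\nu$, and put
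\[
D_k(\gamma):=\sum_{\nu\text{ with at most $k$ rows}}\Bigl(\frac{f^\nu}{|\nu|!}\Bigr)^2\gamma^{|\nu|}.
\]

\begin{lemma}\label{lm:cyl}
Let $0<q<1$. For a Poisson process with intensity $\gamma q^j$ on $C_j$ for each $j\ge0$, we have $\E q^{-I_k}=D_k(\gamma/q)$.
\end{lemma}

\begin{proof}
We use the following theorem of Imamura, Mucciconi and Sasamoto \cite[Sections~1.3, 6 and 8]{IMS}. Fill the cells $(i,i'-jn)$ of $\Z^2/\Z(n,-n)$, where $1\le i,i'\le n$ and $j\ge0$, with nonnegative integers, finitely many of them nonzero. Give each unit in such a cell the weight $x_iy_{i'}q^j$, and give the filling the product of these weights. Then there is a partition $\pi$ such that, for every $k$, the largest sum collected by $k$ disjoint up-right paths is $\pi_1+\dots+\pi_k$. Moreover, the fillings with a given $\pi$ have total weight $P_\pi(x)Q_\pi(y)$, where $P_\pi$ and $Q_\pi$ are the Macdonald polynomials with parameters $(q,0)$. The sum over all $\pi$ is $\Pi:=\prod_{i,i'}1/(x_iy_{i'};q)_\infty$.

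We compute an exponential moment with a Macdonald operator, as in \cite{BC}. Let $k\le n$. By \cite[Ch.~VI, Sections~3--4]{Mac} for the operator of order $n-k$, together with homogeneity, $P_\pi$ is an eigenfunction with eigenvalue $q^{-(\pi_1+\dots+\pi_k)}$ of
\[
\sum_{|J|=k}\ \prod_{i\in J,\ l\notin J}\frac{x_i}{x_i-x_l}\,T_J ,
\]
where $T_J$ divides the variables $x_i$, $i\in J$, by $q$. The Cauchy identity gives $T_J\Pi=\Pi\sum_\nu s_\nu(x_J)s_\nu(y/q)$, summed over $\nu$ with at most $k$ rows. By the Weyl formula, the weighted sum of $s_\nu(x_J)$ over $J$ is $s_\nu(x)$. Hence
\[
\sum_\pi q^{-(\pi_1+\dots+\pi_k)}P_\pi(x)Q_\pi(y)=\Pi\sum_{\nu\text{ with at most $k$ rows}}s_\nu(x)s_\nu(y/q).
\]
This holds in any number of variables. For each $n$, take the coefficient of $x_1\cdots x_ny_1\cdots y_n$, multiply it by $\gamma^n/n!^2$, and sum over $n$. This operation is the exponential specialization, which is multiplicative, so the right side becomes $\exp(\gamma/(1-q))D_k(\gamma/q)$. The fillings that contribute to the left side record the tiles and the two coordinate orders of $n$ Poisson points. Each of them has probability $\exp(-\gamma/(1-q))\gamma^nq^{\sum j}/n!^2$, and the lemma follows.
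\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:phi}]
Let $i_T(\gamma)$ be the mean of $I_k$ for constant intensity $\gamma$ on $T$ consecutive tiles. In Lemma~\ref{lm:cyl}, group the tiles into blocks of $T+1$. Then $I_k$ is at most the sum of its values on the blocks. It is at least the corresponding sum with the last tile of each block omitted, because any point of $C_{j'}$ with $j'\ge j+2$ has a lift south-west of any given lift of a point of $C_j$.

The terms of each sum are independent and are bounded by Poisson variables. A term $X$ whose block starts at $C_j$ therefore satisfies
\[
\log\E q^{-X}=\log(1/q)\,i_{T'}(\gamma q^j)+O\bigl((1-q)^2q^j\bigr)\qquad\text{as }q\to1,
\]
where $T'$ is the number of tiles used. Letting $q\to1$ gives
\begin{equation}\label{eq:sandwich}
\frac1{T+1}\int_0^\gamma i_T(s)\frac{ds}s\le\log D_k(\gamma)\le\frac1{T+1}\int_0^\gamma i_{T+1}(s)\frac{ds}s .
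\end{equation}

Now let $\gamma\to\infty$ with $k\sim2\lambda\sqrt\gamma$, where $\lambda>0$. We claim that $\E I_k/\gamma\to A\phi(\lambda)$ on a band $c<x+y<c+A$ of the cylinder. The band has area $A$.

Consider first a planar rectangle of area $A$ with sides of slope $\pm1$, those of slope $1$ having length $l$. For $u\in\U_r$, the mean of $\sqrt{2u_xu_y}\le(u_x+u_y)/\sqrt2$ is at most $r/l$, with equality for a linear function. Jensen's inequality gives $\max F_1=A\Phi(r/l)$. Cutting the band along a line of slope $1$ produces the mirror image of such a rectangle, with $l=\sqrt2$. Theorem~\ref{th:facts}(b) now gives the lower bound in the claim.

For the upper bound, slice the band into bands of area less than $1/N$. In each of them consider $2N$ equally spaced cuts of slope $1$. An increasing set in the band is split by at most one of these cuts, so some cut splits at most $k/(2N)$ of $k$ given sets. Hence $\limsup\E I_k/\gamma\le A\phi(\lambda+\lambda/(2N))$. Letting $N\to\infty$ proves the claim.

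A union of $T$ consecutive tiles lies between bands of areas $T-1$ and $T+1$. We divide \eqref{eq:sandwich} by $\gamma$, apply dominated convergence, and let $T\to\infty$. This gives
\[
\lim\frac{\log D_k(\gamma)}\gamma=g(\lambda):=\int_0^1\phi(\lambda/\sqrt s)\,ds=2\lambda^2\int_\lambda^\infty\phi(\xi)\,\xi^{-3}\,d\xi .
\]
By the Robinson--Schensted correspondence, $\exp(-\gamma)D_k(\gamma)$ is the probability that a Poisson process of intensity $\gamma$ in the unit square has no decreasing subset of size $k+1$. The lower-tail rate of this probability is known \cite{Sep,Joh}. It says that $g(\lambda)=4\lambda-3\lambda^2+2\lambda^2\log\lambda$ for $\lambda\le1$ and $g(\lambda)=1$ for $\lambda\ge1$. Since $\phi=g-\lambda g'/2$, we are done.
\end{proof}

\section{Estimates for a regularized problem}\label{sec:est}
Fix $p>2$, $r>0$, $M>0$, and a closed square $\Delta$ with sides of slope $\pm1$. In this section $\rho$ is a \emph{test density}. This means that $\rho$ is smooth on $\R^2$, that $0<\rho_0\le\rho\le M$, that $\rho$ equals the constant $\rho_0$ outside a compact subset of the interior of $\Delta$, and that $\|\nabla\sqrt\rho\|_p\le M$. Unless we say otherwise, the positive constants $C$ and $c$ depend only on $p,r,M,\Delta$.

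Put $dm:=\rho\,dx\,dy$, $S:=\rho_x/\rho$ and $\theta:=1-2/p$. Let $\wid(E)$ be the essential supremum of the lengths of the horizontal sections of a Borel set $E$. By H\"older's inequality,
\begin{equation}\label{eq:score}
\int_ES^2\,dm=4\int_{E\cap\Delta}(\partial_x\sqrt\rho)^2\,dx\,dy\le C\wid(E)^\theta .
\end{equation}

\subsection{The equations}
Let $0<\eps<1/8$. Choose a smooth nondecreasing function $\alpha:\R\to[\eps,1-\eps]$ with $\alpha(t)=t$ on $[2\eps,1-2\eps]$, and put $\beta:=1-\alpha$. Define $a(t)$ and $b(t)$ by
\[
a'/a=1/\alpha,\qquad b'/b=-1/\beta,\qquad a(1/2)=b(1/2)=1/2 .
\]
Then $a$ is an increasing bijection $\R\to(0,\infty)$, and $(a,b)=(t,1-t)$ on $[2\eps,1-2\eps]$. With $\Lambda(t):=\max(a(t),1)$ we have
\begin{equation}\label{eq:a}
0<a'\le2\Lambda .
\end{equation}
Indeed, $a\le2\alpha$ for $t\le1/2$, and $\alpha\ge1/2$ for $t\ge1/2$.

Define $\phi_\eps$ by $\phi_\eps(0)=0$ and $\phi_\eps'(a(t))=2b(t)$. On each of the two half-lines outside $[2\eps,1-2\eps]$, the product $ab$ is monotone and $ba'\le2|(ab)'|$. So each half-line contributes at most $8\eps$ to $\int2ba'\,dt$, and $\phi_\eps\to\phi$ uniformly as $\eps\to0$. Let $F_{\rho,\eps}$ be the functional on $\Delta$ obtained by replacing $\phi$ with $\phi_\eps$. Since $\phi_\eps'>0>\phi_\eps''$, its integrand has a negative definite Hessian in $(u_x,u_y)$ on the open positive quadrant.

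For a smooth function $u$ on $\Delta$ with $u_x,u_y>0$, define $t$ and $P,Q>0$ by
\[
\nabla u=a(t)\,(P,Q),\qquad PQ=\rho .
\]
The gradient of the integrand with respect to $\nabla u$ is $b(t)(Q,P)$. We call $u$ a \emph{solution} if $(bQ)_x+(bP)_y=0$, if $u=0$ on the south-west side of $\Delta$ and $u=r$ on the north-east side, and if $P=Q$ on $\partial\Delta$.

A solution has a conjugate $v$ with $\nabla v=b\,(P,-Q)$. The level curves of $v$, which have direction $(Q,P)$, are called \emph{streamlines}. The north-west and south-east sides of $\Delta$ are streamlines, every streamline runs from the south-west side to the north-east side, and $(u,v)$ maps $\Delta$ diffeomorphically onto a rectangle.

\begin{lemma}\label{lm:max}
A solution maximizes $F_{\rho,\eps}$ over $\U_r(\Delta)$.
\end{lemma}

\begin{proof}
Let $w\in\U_r(\Delta)$. By concavity,
\[
F_{\rho,\eps}(w)-F_{\rho,\eps}(u)\le\int_\Delta b\,(Q,P)\cdot\nabla(w-u)\,dx\,dy=\iint(\partial_uw-1)\,du\,dv .
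\]
The right side is nonpositive, because $w$ increases along each streamline, and by at most $r$ in total.
\end{proof}

From now on $u$ is a solution. Put
\[
W:=P^2,\qquad\ell:=\log P,\qquad\partial_\pm:=\partial_x\pm\frac W\rho\,\partial_y .
\]
Thus $\partial_+$ is the derivative along streamlines. We have $W=\rho_0$ on $\partial\Delta$, and we extend $W$ by $\rho_0$ outside $\Delta$. Dividing $(aP)_y=(aQ)_x$ by $aQ$, and $(bP)_y=-(bQ)_x$ by $bQ$, we get
\begin{equation}\label{eq:system}
\partial_-t=\alpha\,(\partial_+\ell-S),\qquad\partial_+t=-\beta\,(\partial_-\ell-S).
\end{equation}
Define $e\ge0$ by
\[
e^2:=\frac{(\partial_-t)^2}\alpha+\frac{(\partial_+t)^2}\beta+\alpha(\partial_+\ell)^2+\beta(\partial_-\ell)^2+S^2 .
\]
Note that $t_xW_y-t_yW_x=\rho\,(\partial_+\ell\,\partial_-t-\partial_-\ell\,\partial_+t)$. Inserting \eqref{eq:system} and using $2X(X-S)=X^2+(X-S)^2-S^2$ for $X=\partial_\pm\ell$, we obtain the basic identity
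\begin{equation}\label{eq:jac}
2\,dt\wedge dW=(e^2-2S^2)\,dm .
\end{equation}

Let $R$ be a bounded open set. Let $I\subset(\rho_0,\infty)$ be an open interval such that $W\notin I$ on $\partial R$, and put $U:=R\cap\{W\in I\}$. Then
\begin{equation}\label{eq:band}
\int_Ue^2\,dm=2\int_US^2\,dm .
\end{equation}
To see this, take $\psi\in C_c^\infty(I)$. The form $t\psi(W)\,dW$ has compact support in $U$, so $\int_U\psi(W)\,dt\wedge dW=0$. Now let $\psi\uparrow1$. The form $W\psi(t)\,dt$ gives \eqref{eq:band} in the same way for $U=R\cap\{t\in I\}$, provided that $R\subseteq\Delta$ and $t\notin I$ on $\partial R$. Since $W$ is constant on $\partial\Delta$, \eqref{eq:band} also holds for $U=\Delta$.

Interchanging $x$ and $y$ exchanges $P$ and $Q$ and preserves $t$ and the streamlines. So every estimate for $P$ below has a counterpart for $Q$.

\subsection{There are no small islands}
The constants in the next three lemmas depend only on $\theta$, on the constant in \eqref{eq:score} and, where indicated, on $\delta$.

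\begin{lemma}\label{lm:level}
Let $U\subseteq\Delta$ be a Borel set, and let $I\subset(\rho_0,k]$ be an interval with $\int_Ue^2\,dm\le|I|/4$. Then, for all $s$ in a subset of $I$ of positive measure, every simple curve $\gamma\subseteq U\cap\{W=s\}$ satisfies
\[
\int_\gamma|\rho\,dy\mp s\,dx|\le\frac{Ck}{|I|}\int_Ue\,dm
\]
for one of the two signs.
\end{lemma}

\begin{proof}
By the coarea formula and \eqref{eq:jac},
\[
\int_Ids\int_{U\cap\{W=s\}}|dt|\le\frac12\int_Ue^2\,dm\le\frac{|I|}8 .
\]
So, for three quarters of the values $s$, the inner integral is at most $1/2$. For such $s$, each $\gamma$ lies in $\{t\ge1/4\}$ or in $\{t\le3/4\}$. On the first set $\alpha\ge1/4$, so $|\partial_+W|\le4We$, and the coarea formula gives
\[
\int_Ids\int_{U\cap\{W=s,\ t\ge1/4\}}|\rho\,dy-s\,dx|\le4k\int_Ue\,dm .
\]
On the second set the same holds with the other sign. Markov's inequality completes the proof.
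\end{proof}

The next lemma is a form of the interaction estimate of one-dimensional kinetic theory; see \cite{Tartar}. We write $\|\cdot\|$ for the total variation of a measure.

\begin{lemma}\label{lm:inter}
Let $A$ and $B$ be bounded, compactly supported vector fields with $A_1,B_1\ge0$. Then
\[
\Bigl|\int(A_1B_2-A_2B_1)\,dx\,dy\Bigr|\le2\,\|\dv A\|\,\|\dv B\| .
\]
Moreover, $|\int A_2(x,y)\,dx|\le\|\dv A\|$ for almost every $y$.
\end{lemma}

\begin{proof}
By mollification we may assume that the fields are smooth. The divergence theorem on half-planes gives the last claim, and also shows that $\int A_1\,dy\le\|\dv A\|$ and $\int B_1\,dy\le\|\dv B\|$. Put $f:=\int_{-\infty}^yA_1\,dy'$ and $g:=\int_{-\infty}^y\dv A\,dy'$, so that $\nabla f=(g-A_2,A_1)$. The integral in the lemma equals $-\int f\dv B-\int gB_1$. Each of these two terms is bounded by $\|\dv A\|\,\|\dv B\|$.
\end{proof}

\begin{lemma}\label{lm:island}
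Let $k>\rho_0$ and $0<\delta\le1$, and put $[E]:=m(E)/k+\wid(E)^2$. There is a $c_\delta>0$, which can be taken increasing in $\delta$, such that the following holds for every closed Jordan domain $D$ with $[D]^{\theta/2}\le c_\delta k$ and every $z\in D$.
\begin{enumerate}
\item[(a)] If $W(z)>(1+\delta)k$, then $z$ is joined to $\partial D$ by a path in $D\cap\{W>k\}$. If $W(z)<k$, it is joined to $\partial D$ by a path in $D\cap\{W<(1+\delta)k\}$.
\item[(b)] If $D\subseteq\Delta$ and $\delta k\le W\le k$ on $D$, then $z$ is joined to $\partial D$ by a path in $D\cap\{t>t(z)-\delta\}$ and by a path in $D\cap\{t<t(z)+\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use an iteration of De Giorgi type. Suppose that the first path in (a) does not exist. For $k\le s\le(1+\delta)k$, let $R_s$ be the component of $\{W>s\}$ containing $z$, with its holes filled in. These are nested nonempty open subsets of $D$, and $W=s$ on $\partial R_s$. For almost every $s$, the boundary $\partial R_s$ is a smooth Jordan curve.

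Take two levels $s$ and $s'=s+dk$ in this range, and put $f:=[R_s]$. We claim that
\begin{equation}\label{eq:rec}
[R_{s'}]\le Cd^{-3}k^{-1}f^{1+\theta/2}.
\end{equation}
Let $U:=R_s\cap\{s<W<s'\}$. By \eqref{eq:band} and \eqref{eq:score}, $\int_Ue^2\,dm\le Cf^{\theta/2}$. If this integral exceeds $dk/12$, then \eqref{eq:rec} follows from $[R_{s'}]\le f$. Otherwise we apply Lemma~\ref{lm:level} to the first and the last third of $(s,s')$. We get levels $s_1,s_2$ and signs such that the fields $\mathbf 1_{R_{s_i}}\cdot(\rho,\pm s_i)$ have divergences of total variation at most
\[
\frac Cd\int_Ue\,dm+\int_{R_s}|S|\,dm\le V:=\frac Cd\bigl(kf^{1+\theta/2}\bigr)^{1/2}.
\]
Whatever the signs are, the determinant of the two fields has constant sign, and its absolute value is at least $\rho\,dk/3$ on $R_{s'}$. Lemma~\ref{lm:inter} gives $dk\,m(R_{s'})\le6V^2$ and $k\wid(R_{s'})\le V$. This proves \eqref{eq:rec}.

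Apply \eqref{eq:rec} with the successive steps $d=\delta/2,\delta/4,\dotsc$. The resulting sizes satisfy $f_{j+1}\le C8^j\delta^{-3}k^{-1}f_j^{1+\theta/2}$, with $f_0\le[D]$. They tend to zero if $c_\delta$ is a small multiple of $\delta^3$. This is impossible, since $R_{(1+\delta)k}$ is nonempty and open. The second half of (a) is proved in the same way, with sublevel sets.

For (b), define $R_s$ by the level sets of $t$, and take $|s'-s|=d$. On $D$ we have $|\rho t_x\pm kt_y|\le2\rho e/\delta$. By the coarea formula there is a level $s_1$ between $s$ and $s'$ for which both fields $\mathbf 1_{R_{s_1}}\cdot(\rho,\pm k)$ have divergences of total variation at most $CV/\delta$. Their determinant has absolute value $2k\rho$ on $R_{s_1}$. So \eqref{eq:rec} holds with a constant depending on $\delta$, and we conclude as before.
\end{proof}

Taking $D=\Delta$, $\delta=1$ and $k$ large in part (a), we obtain
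\begin{equation}\label{eq:global}
P\le C\qquad\text{and}\qquad Q\le C .
\end{equation}

\begin{lemma}\label{lm:exist}
A solution exists for every test density and every $\eps$.
\end{lemma}

\begin{proof}
Extend $\rho|_\Delta$ to a smooth periodic function by reflections in the sides of $\Delta$. Let $u_0$ be the affine function that equals $0$ on the south-west side and $r$ on the north-east side. We solve the Euler--Lagrange equation among functions $u$ with $u_x,u_y>0$ such that $u-u_0$ is periodic with mean zero.

By strict concavity there is at most one such $u$. Hence $u-u_0$ is even under reflection in the sides of slope $1$, and odd under reflection in the sides of slope $-1$. It follows that $u|_\Delta$ satisfies all the boundary conditions of a solution.

We use the continuity method along the test densities $(1-\tau)\rho_0+\tau\rho$, $0\le\tau\le1$. For $\tau=0$ we can take $u=u_0$. The set of solvable $\tau$ is open, because the linearized operator is an elliptic operator in divergence form, invertible on periodic functions of mean zero.

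To show that the set is closed, we allow constants to depend on $\rho$ and $\eps$. By \eqref{eq:global} and $PQ\ge\rho_0$, the functions $P$ and $Q$ are bounded above and below. Solve \eqref{eq:system} for $\nabla\ell$ and use $\ell_{xy}=\ell_{yx}$. This gives $\dv(\mathsf A\nabla t)=S_y$ for a bounded matrix $\mathsf A$ satisfying
\[
\mathsf A\nabla t\cdot\nabla t=\frac\rho{2W}\Bigl(\frac{(\partial_-t)^2}\alpha+\frac{(\partial_+t)^2}\beta\Bigr).
\]
The equation is uniformly elliptic on a torus, so the energy estimate and the De Giorgi--Nash--Moser theorem \cite[Ch.~8]{GT} bound $\osc t$. The mean of $u_x=a(t)P$ is fixed, so $t$ itself is bounded. Thus $\nabla u$ stays in a compact subset of the open quadrant, where the Euler--Lagrange equation is uniformly elliptic. The H\"older estimate for the gradient and Schauder theory \cite[Ch.~6 and 13]{GT} now bound all derivatives of $u$.
\end{proof}

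\subsection{Level curves cannot cross}
Fix $z_0=(x_0,y_0)$ and put $Y(x,y):=\int_{y_0}^y\rho(x,y')\,dy'$. Then $(x,Y)$ are global coordinates, in which
\[
dm=dx\,dY,\qquad\rho\,dy=dY-G\,dx,\qquad\text{where }G:=\int_0^YS\,dY'.
\]
We work in the boxes $B(h,k):=\{|x-x_0|<h,\ |Y|<kh\}$.

\begin{lemma}\label{lm:osc}
For each $0<\delta\le1/2$ there is an $\eta(\delta)\in(0,1)$ with the following property. Suppose that $h^\theta\le k$, that $4\rho_0\le\delta k$, and that $W\le k$ on $B(h,k)$. Then either $W\le\delta k$ on $B(\eta(\delta)h,k)$, or this box lies in $\Delta$ and on it $\osc W\le\delta^2k$ and $\osc t\le\delta$.
\end{lemma}

\begin{proof}
Move $z_0$ to the origin, divide $x$ and $y$ by $h$, and divide $\rho$, $\rho_0$ and $W$ by $k$. This preserves \eqref{eq:system} and multiplies the constant in \eqref{eq:score} by $h^\theta/k\le1$. So we may assume that $h=k=1$. Write $B_\varrho:=B(\varrho,1)$ and $\Delta_+:=\{W>\rho_0\}$. Let $N$ be a large integer depending on $\delta$, and put $\varrho:=2^{-N}/10$ and $\sigma:=N^{-1/2}$.

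\emph{Step 1: the energy is small on $B_{10\varrho}$.} Let $\zeta$ be a smooth function supported in $B_1$. Integrate $d\bigl(\zeta^2(W-\rho_0)_+\,dt\bigr)$ over $\Delta$. Use \eqref{eq:jac}, the identity
\[
dt\wedge d\zeta=\frac{\partial_-t\,\partial_+\zeta-\partial_+t\,\partial_-\zeta}{2W}\,dm,
\]
and the Cauchy--Schwarz inequality. The result is
\[
\int_{\Delta_+}\zeta^2e^2\,dm\le C\int\bigl(\zeta^2S^2+(\partial_+\zeta)^2+(\partial_-\zeta)^2\bigr)\,dm .
\]
Choose $\zeta:=N^{-1}\sum_{j=1}^N\zeta_j$ with $\zeta_j:=\vartheta(2^jx,2^jY)$, where $0\le\vartheta\le1$ is smooth, equals $1$ on $[-1,1]^2$, and is supported in $(-2,2)^2$.

In the coordinates $(x,Y)$ we have $\partial_\pm=\partial_x+(G\pm W)\partial_Y$. By the Cauchy--Schwarz inequality, $\int_{B_h}G^2\,dm\le Ch^2\int_{B_1}S^2\,dm$ for $h\le1$. Hence $\int(\partial_\pm\zeta_j)^2\,dm\le C$, and these derivatives have disjoint supports for different $j$. Also, $\int\zeta_j^2S^2\,dm\le C2^{-j\theta}$ by \eqref{eq:score}. So the right side above is at most $C/N$. Together with \eqref{eq:score}, this gives
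\begin{equation}\label{eq:small}
\int_{B_{10\varrho}\cap\Delta_+}e^2\,dm\le C\sigma^2,\qquad
\int_{B_{10\varrho}\cap\Delta_+}e\,dm+\int_{B_{10\varrho}}|S|\,dm\le C\sigma\varrho .
\end{equation}

\emph{Step 2: a straightness criterion.} We claim that every curve $\gamma$ in $\overline{B_{2\varrho}}$ and every $s\in[-1,1]$ satisfy
\begin{equation}\label{eq:straight}
\osc_\gamma(Y-sx)\le2\int_\gamma|\rho\,dy-s\,dx|+C\sigma\varrho .
\end{equation}
Let $Y=\varphi(x,\xi)$ solve $dY/dx=s+G$ with $\varphi(0,\xi)=\xi$, for $|x|\le2\varrho$ and $|\xi|\le5\varrho$. By \eqref{eq:small}, $|\varphi-\xi-sx|\le C\sigma\varrho$. These curves therefore stay in $B_{10\varrho}$ and cover $\overline{B_{2\varrho}}$.

The Jacobian $J:=\varphi_\xi>0$ satisfies $J(0,\xi)=1$ and $J_x=SJ$. Hence $\iint|J_x|\,dx\,d\xi\le C\sigma\varrho$. So, outside a set of $\xi$ of measure at most $C\sigma\varrho$, we have $J\ge1/2$ for all $x$. Since $\rho\,dy-s\,dx=J\,d\xi$, the range of $\xi$ on $\gamma$ has length at most $2\int_\gamma|\rho\,dy-s\,dx|+C\sigma\varrho$. This proves \eqref{eq:straight}.

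\emph{Step 3: the oscillation of $W$.} Put $d:=\delta^2/20$ and $\varrho':=d\varrho/10$. We may assume that $\sup_{B_{\varrho'}}W>\delta$, and we claim that $\osc W\le10d$ on $B_{\varrho'}$. If not, there are $s_0\ge\delta/2$ and $z_1,z_2\in B_{\varrho'}$ with $W(z_1)<s_0$ and $W(z_2)>s_0+10d$.

Let $D:=\{|x|\le\varrho,\ |Y|\le2\varrho\}$. By Lemma~\ref{lm:island}(a), $z_1$ is joined to a point $z_1^*\in\partial D$ within $D\cap\{W<s_0+d\}$, and $z_2$ is joined to a point $z_2^*\in\partial D$ within $D\cap\{W>s_0+9d\}$.

For $i=1,2,3,4$, choose $s_i\in(s_0+(2i-1)d,\,s_0+2id)$ by Lemma~\ref{lm:level}, with $U=D\cap\Delta_+$. By Sard's theorem we may assume that $D\cap\{W=s_i\}$ is a finite disjoint union of Jordan curves and cross-cuts of $D$. One of these, $\gamma_i$, separates $z_1$ from $z_2$, and so it meets $B_{\varrho'}$. It also separates $z_1^*$ from $z_2^*$, so it is a cross-cut. For large $N$, \eqref{eq:small} and \eqref{eq:straight} show that
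\[
|Y\mp s_ix|\le d\varrho/4\quad\text{on }\gamma_i,
\]
with a sign depending on $i$. In particular, the ends of $\gamma_i$ lie on the vertical sides of $D$.

Suppose that both ends lie on the same side. Then the segment between them contains $z_1^*$ or $z_2^*$, and at that point $|Y|$ is within $d\varrho/4$ of $s_i\varrho$. The $s_i$ are at least $d$ apart, so this happens for at most two indices $i$. Hence two of the curves $\gamma_i$ run from the left side of $D$ to the right side. Their slopes differ by at least $d$, so their ends come in opposite orders on the two sides, and the curves meet. This is absurd, since $W$ has different values on them.

\emph{Step 4: the oscillation of $t$.} We now have $\delta/2\le W\le1$ on $B_{\varrho'}$, so this box lies in $\Delta_+$. Suppose that $\osc t>\delta$ on $B_{\varrho'/4}$. Apply Lemma~\ref{lm:island}(b) to $D':=\overline{B_{\varrho'/2}}$, with $\delta/3$ in place of $\delta$. As in Step 3, for almost every $s$ in an interval of length $\delta/3$, the set $\{t=s\}$ contains a cross-cut of $D'$ that meets $B_{\varrho'/4}$.

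Along such a cross-cut, one of the functions $Y\pm x$ varies by at least $\varrho'/4$. By \eqref{eq:straight}, the sum of the two integrals $\int|\rho\,dy\mp dx|$ along it is at least $\varrho'/16$. The coarea formula now gives
\[
\frac{\delta\varrho'}{48}\le2\int_{D'}(\rho|t_x|+|t_y|)\,dx\,dy\le\frac C\delta\int_{D'}e\,dm\le\frac{C\sigma\varrho}\delta,
\]
which is false for large $N$. So $\eta(\delta):=\varrho'/4$ works.
\end{proof}

\begin{prop}\label{pr:harnack}
There is a constant $\kappa\in(0,1)$, and for each $0<\delta\le1/8$ a constant $c_\delta>0$, such that the following holds whenever $\delta W(z_0)\ge4\rho_0$.
\begin{enumerate}
\item[(a)] The disc with center $z_0$ and radius $c_\delta P(z_0)^{1/\kappa}$ lies in $\Delta$. On this disc, $|P-P(z_0)|\le\delta P(z_0)$ and $|t-t(z_0)|\le\delta$.
\item[(b)] On the streamline through $z_0$ we have $P\le C\bigl(P(z_0)+|x-x_0|^\kappa\bigr)$.
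\end{enumerate}
\end{prop}

\begin{proof}
Fix $\eta\le\eta(1/2)$ with $\eta^\theta\le1/2$. Let $k_0\ge1$ be the bound for $W$ given by \eqref{eq:global}, and let $h_0$ be a small constant. Put $k_j:=2^{-j}k_0$ and $h_j:=\eta^jh_0$, so that $h_j^\theta\le h_0^\theta k_j$. Let $n$ be the largest integer such that $W\le k_j$ on $B(h_j,k_j)$ for all $j\le n$.

Then $W>k_n/2$ somewhere in $B(\eta h_n,k_n)$. So Lemma~\ref{lm:osc} with $\delta=1/2$ gives $k_n/4\le W(z_0)\le k_n$. Apply the lemma to $B(h_n,k_n)$ again, now with the given $\delta$. The first alternative is excluded, so the inequalities in (a) hold on $B(\eta(\delta)h_n,k_n)$. Since $\rho\le M$, and $h_n$ is a constant times a fixed power of $k_n$, this box contains a disc as in (a) if $\kappa$ is small.

A streamline satisfies $dY/dx=W+G$. Let $j\le n$. As long as the streamline through $z_0$ is in $B(h_j,k_j)$ and $|x-x_0|\le h_j/2$, \eqref{eq:score} gives
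\[
|Y|\le\frac{k_jh_j}2+\int_{B(h_j,k_j)}|S|\,dm\le k_jh_j\Bigl(\frac12+C(h_j^\theta/k_j)^{1/2}\Bigr).
\]
This is less than $k_jh_j$ if $h_0$ is small. So the streamline stays in the box, and $W\le k_j$ on it, for $|x-x_0|\le h_j/2$. This proves (b) for small $\kappa$.
\end{proof}

\subsection{Good streamlines}
The next lemma is modelled on the increasing slope estimate for $\infty$-harmonic functions \cite{CEG}.

\begin{lemma}\label{lm:stream}
Suppose that $W(z_0)\ge32\rho_0$, and that $h_*:=C_1\rho_0^{-1}\exp(-1/(16\eps))$ is less than the radius in Proposition~\ref{pr:harnack}(a) for $\delta=1/8$. Here $C_1$ is a suitable constant. Then some streamline passes within distance $h_*$ of $z_0$ and satisfies $\Lambda(t)\le C\Lambda(t(z_0))$ along its whole length.
\end{lemma}

\begin{proof}
Put $\tau:=\max(t(z_0),1)$. On a horizontal segment of length $h_*$ starting at $z_0$, we have $t\le\tau+1/8$ and $P\ge\sqrt{\rho_0}$. So $v$ varies on this segment by at least $h_*\sqrt{\rho_0}\,b(\tau+1/8)$.

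If a streamline meets the segment and also meets $\{t>\tau+1/2\}$, then $\int|\partial_+t|\,dx\ge1/4$ over its part in $\{t>\tau+1/4\}$. We have $|dv\wedge dx|=bQ\,dx\,dy$. So the values of $v$ on such streamlines form a set of measure at most
\[
4b(\tau+1/4)\int_\Delta|\partial_+t|\,Q\,dx\,dy\le C\rho_0^{-1/2}\,b(\tau+1/4),
\]
by \eqref{eq:global} and by \eqref{eq:band} for $U=\Delta$. Since $\beta\le2\eps$ for $t\ge1$, we have $b(\tau+1/4)\le\exp(-1/(16\eps))\,b(\tau+1/8)$. Thus, if $C_1$ is large, some streamline through the segment has $t\le\tau+1/2$ throughout. Now use \eqref{eq:a} and $\Lambda(1/2)=1$.
\end{proof}

\section{$F_\rho$ has a continuously differentiable maximizer}\label{sec:main}
We first need a monotone version of Whitney's extension theorem. The proof adapts the envelope construction in Kry\v stof's generalization of Ilmanen's lemma \cite{Kry}.

\begin{lemma}\label{lm:insert}
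Let $u:\R^2\to[0,r]$ be doubly increasing, and let $K$ be a set of points where $u$ is differentiable and $|\nabla u|\le L$. Suppose that
\[
|u(z')-u(z)-\nabla u(z)\cdot(z'-z)|\le|z'-z|\,\omega(|z'-z|)\qquad(z\in K,\ z'\in\R^2),
\]
where $0\le\omega\le L$ and $\omega(0+)=0$. Then there is a doubly increasing, $3L$-Lipschitz, $C^1$ function $w:\R^2\to[0,r]$ with $\nabla w=\nabla u$ on $K$.
\end{lemma}

\begin{proof}
We may assume that $\omega$ is concave and nondecreasing. Put $\psi(z):=2\int_0^{|z|}\omega$. Then $\psi(z)\ge|z|\omega(|z|)$, the function $\psi$ is $2L$-Lipschitz, and $\nabla\psi$ has modulus of continuity $6\omega$. For $0\le s\le1$ and $\xi\in\R^2$ define
\[
A_{s,\xi}f(z):=sf(z+(1-s)\xi)+(1-s)f(z-s\xi),\qquad E_{s,\xi}:=6s(1-s)|\xi|\omega(|\xi|).
\]
Call $f$ \emph{semiconvex} if always $f\le A_{s,\xi}f+E_{s,\xi}$, and \emph{semiconcave} if $-f$ is semiconvex. The function $\psi$ has both properties, and any continuous function with both properties is $C^1$; see \cite[Prop.~2.1.2 and Thm.~3.3.7]{CS}.

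For $z\in K$, let $T_z$ be the tangent plane of $u$ at $z$, and put $T_z^\pm:=T_z\pm\psi(\cdot-z)$. Then $T_z^-\le u\le T_z^+$. The function $\bar u:=\min(r,\inf_{z\in K}T_z^+)$ is semiconcave, and $\bar u\ge u$.

Let $w$ be the supremum of the class $\mathcal S$ of all doubly increasing, $3L$-Lipschitz, semiconvex functions $f\le\bar u$. Then $w\in\mathcal S$, and $w\ge0$ because $0\in\mathcal S$. For $z\in K$, the function $\sup_{\xi\ge0}T_z^-(\cdot-\xi)$ is at most $u$, since $u$ is doubly increasing. So it belongs to $\mathcal S$. Hence $T_z^-\le w\le T_z^+$, which gives $\nabla w(z)=\nabla u(z)$.

Finally, $A_{s,\xi}w-E_{s,\xi}\le A_{s,\xi}\bar u-E_{s,\xi}\le\bar u$. So $A_{s,\xi}w-E_{s,\xi}$ belongs to $\mathcal S$ and is at most $w$. Thus $w$ is also semiconcave, and hence $C^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We may assume that $r>0$ and, by Morrey's inequality, that $\rho$ is continuous. Put $\Omega_+:=\{\rho>0\}$. Choose $\Delta$ so that it contains the $1$-neighborhood of $\Omega$. Choose smooth functions $g_n\ge0$, compactly supported in the interior of $\Delta$, that converge to $\sqrt\rho$ in $W^{1,p}$ and hence uniformly. Then $\rho_n:=(g_n+1/n)^2$ are test densities with a common $M$ and with $\rho_0=n^{-2}$. Let $u_n$ be the solution for $\rho_n$ and $\eps=n^{-2}$. We attach the index $n$ to the associated functions, and put $\Lambda_n:=\Lambda(t_n)$ and $H_n:=\max(P_n,Q_n)$.

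\emph{Step 1: passing to the limit.} By \eqref{eq:global} and $P_nQ_n=\rho_n$, both $P_n$ and $Q_n$ are bounded below on compact subsets of $\Omega_+$. For each $\delta$, Proposition~\ref{pr:harnack} therefore applies to both of them at the points of such a set, once $n$ is large. In particular, $P_n$, $Q_n$ and $t_n$ are locally equicontinuous on $\Omega_+$.

Suppose that $\Lambda_n(z)>1$ at such a point $z$. By Proposition~\ref{pr:harnack}(a) with $\delta=1/8$ and by \eqref{eq:a}, one partial derivative of $u_n$ is at least $c\Lambda_n(z)H_n(z)$ on a disc of radius $cH_n(z)^{1/\kappa}$. Since $0\le u_n\le r$, we get
\begin{equation}\label{eq:LH}
\Lambda_nH_n^{1+1/\kappa}\le C
\end{equation}
at $z$. If $\Lambda_n(z)=1$, this follows from \eqref{eq:global}.

Along a subsequence, $u_n$, $P_n$, $Q_n$ and $a(t_n)$ therefore converge locally uniformly on $\Omega_+$. Call the last three limits $P$, $Q$ and $\lambda$, and put $\Lambda:=\max(\lambda,1)$ and $H:=\max(P,Q)$. Define $u:=\limsup u_n$ on $\Delta$, and extend it to a doubly increasing function $\R^2\to[0,r]$. On $\Omega_+$ the function $u$ is $C^1$, with $\nabla u=\lambda(P,Q)$ and $PQ=\rho$.

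Any $w\in\U_r(\Omega)$ extends to an element of $\U_r(\Delta)$, and $F_{\rho_n,\eps}(w)\le F_{\rho_n,\eps}(u_n)$ by Lemma~\ref{lm:max}. By dominated convergence, $F_\rho(w)\le F_\rho(u)$. So $u$ is a maximizer.

\emph{Step 2: a growth bound.} Let $z\in\Omega_+$, $z'\in\R^2$ and $h:=|z'-z|>0$. We claim that
\begin{equation}\label{eq:growth}
|u(z')-u(z)|\le C\Lambda(z)\bigl(H(z)+h^\kappa\bigr)h .
\end{equation}
This is trivial for $h\ge1$, so we assume that $z'\in\Delta$. Lemma~\ref{lm:stream} gives points $z_n\to z$ such that $\Lambda_n\le C\Lambda(z)$ along the streamline of $u_n$ through $z_n$.

Follow this streamline from $z_n$ to the north-east until both coordinates have increased by at least $2h$, or until it ends. For large $n$, the value of $u_n$ at the last point is at least $u_n(z')$. One of the two coordinates has increased by at most $2h$; say it is $x$. Along a streamline, $du_n=2a(t_n)P_n\,dx$. Proposition~\ref{pr:harnack}(b) therefore gives
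\[
u_n(z')-u_n(z_n)\le C\Lambda(z)\bigl(P_n(z_n)+h^\kappa\bigr)h .
\]
If the coordinate is $y$, we use $du_n=2a(t_n)Q_n\,dy$ instead. Following the streamline to the south-west gives the corresponding lower bound, and \eqref{eq:growth} follows as $n\to\infty$.

By \eqref{eq:LH}, $\Lambda H\le C\Lambda^{1/(1+\kappa)}$. Also, $\min(\Lambda h^\kappa,1/h)\le\Lambda^{1/(1+\kappa)}$. Since $0\le u\le r$, \eqref{eq:growth} implies
\begin{equation}\label{eq:lip}
|u(z')-u(z)|\le C\Lambda(z)^{1/(1+\kappa)}\,h .
\end{equation}

\emph{Step 3: uniform differentiability.} For $j\ge1$ put $K_j:=\{z\in\Omega_+:\Lambda(z)\le2^j\}$. We claim that the quotient
\[
h^{-1}\,|u(z')-u(z)-\nabla u(z)\cdot(z'-z)|
\]
tends to zero with $h$, uniformly for $z\in K_j$. Fix $0<\delta\le1/8$. If $H(z)\le\delta$, then \eqref{eq:growth} bounds the quotient by $C2^j(\delta+h^\kappa)$.

Suppose instead that, say, $P(z)>\delta$. For large $n$, Proposition~\ref{pr:harnack}(a) shows that $P_n$ and $t_n$ vary by at most $C\delta$ on a disc around $z$ whose radius does not depend on $z$ or $n$. The $\rho_n$ are equicontinuous, so the same holds for $Q_n=\rho_n/P_n$ on a smaller such disc. By \eqref{eq:a}, $\nabla u_n$ varies by at most $C2^j\delta$ on that disc. So the quotient for $u_n$ is at most $C2^j\delta$ there, and this bound passes to $u$. The claim follows.

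\emph{Step 4: removing the excess.} By Step 3 and \eqref{eq:lip}, Lemma~\ref{lm:insert} applies to $K_j$ with $L=C2^{j/(1+\kappa)}$. Let $w_j$ be the resulting function, and put
\[
w:=\sum_{j\ge1}2^{-j}w_j .
\]
The series of gradients converges uniformly. So $w$ is a doubly increasing $C^1$ function $\R^2\to[0,r]$ with bounded gradient. At a point of $\Omega_+$ we have, in each component,
\[
\nabla w\ge\sum_{j\ge1:\ 2^j\ge\Lambda}2^{-j}\,\nabla u\ge\frac{\nabla u}\Lambda=\min(\lambda,1)\,(P,Q).
\]
Hence $w_xw_y\ge\min(u_xu_y,\rho)$. Since $\phi$ is increasing, and constant on $[1,\infty)$, we get $F_\rho(w)\ge F_\rho(u)$. So $w$ is a maximizer.
\end{proof}

For the rest of the paper, fix a smooth function $\chi\ge0$ on $\R$ that is positive exactly on $(0,1)$ and has $\int\chi^2=1$. Put $f(x):=\int_0^x\chi^2$.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
In case (a), Glaeser's inequality $|\nabla\rho|^2\le2\rho\,\|D^2\rho\|_\infty$ shows that $\sqrt\rho$ is Lipschitz.

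In case (b), put $\tilde\rho(x,y):=\rho(f(x),f(y))\,f'(x)f'(y)$. Composition with $(f,f)$ is a bijection of $\U_r(\Omega)$ that carries $F_\rho$ to $F_{\tilde\rho}$ and preserves $C^1(\Omega)$. Since $\sqrt\rho$ is bounded, $\sqrt{\tilde\rho}$ tends to zero at $\partial\Omega$. Since $p>2$, a change of variables shows that its gradient is in $L^p$. So Theorem~\ref{th:main} applies to $\tilde\rho$.
\end{proof}

\section{Can we assume less or conclude more?}\label{sec:sharp}
We now prove Theorem~\ref{th:sharp}, using two observations. First, suppose that some $u\in\U_r(\Omega)$ satisfies
\begin{equation}\label{eq:sat}
u_xu_y\ge\rho\quad\text{almost everywhere.}
\end{equation}
Then every maximizer satisfies \eqref{eq:sat}, because $\phi<1$ on $[0,1)$.

Second, let $u$ be doubly increasing and satisfy \eqref{eq:sat}. If $\rho$ is continuous near the open segment from $z$ to $z+(h,h)$, then
\begin{equation}\label{eq:diag}
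u(z+(h,h))-u(z)\ge2\int_0^h\sqrt{\rho(z+(s,s))}\,ds .
\end{equation}
This follows, as in \cite[Section~3]{S2}, by integrating $u_x+u_y\ge2\sqrt\rho$ along almost every nearby parallel segment in the square spanned by the two points.

\subsection{A ladder of bumps}
A \emph{bump} of mass $\mu$ on an open rectangle is the density $\mu f'(x)f'(y)$ on $(0,1)^2$, transported affinely to the rectangle. The transported function $\sqrt\mu\,(f(x)+f(y))$ satisfies \eqref{eq:sat} on the rectangle and has oscillation $2\sqrt\mu$. By \eqref{eq:diag} in the coordinates $(f(x),f(y))$, no doubly increasing function that satisfies \eqref{eq:sat} there has a smaller oscillation.

For $i\ge1$ put $x_i:=-2^{-i}$, and let $x_i'$ be the midpoint of $(x_i,x_{i+1})$. Define
\[
E_i:=(x_i',x_{i+1})\times\bigl(-1-\tfrac1i,-1-\tfrac1{i+1}\bigr),\qquad
E_i':=(x_i,x_i')\times\bigl(2-\tfrac1i,2-\tfrac1{i+1}\bigr).
\]
Let $\rho$ consist of one bump of mass $\mu_i$ on each of $E_i$ and $E_i'$, where the masses are normalized so that $\int\rho=1$. Put $c_i:=2\sum_{j<i}\sqrt{\mu_j}$ and $r:=\lim c_i$.

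On $E_i$ and on $E_i'$, take $c_i$ plus the function described above. No point of $E_i$ is comparable to a point of $E_i'$, so this defines a doubly increasing function on the union of the rectangles. It extends to an element of $\U_r(\Omega)$ satisfying \eqref{eq:sat}. So every maximizer $u$ satisfies \eqref{eq:sat}. Normalize $u$ to take values in $[0,r]$. Adding the oscillations on $E_1,\dotsc,E_{i-1}$ gives
\begin{equation}\label{eq:south}
u(x,y)\ge c_i\qquad\text{for }x\ge x_i,\ y\ge-1 .
\end{equation}
In particular, $u=r$ for $x\ge0$, $y\ge-1$. Adding the oscillations on $E_i',E_{i+1}',\dotsc$ gives $u(x_i,0)\le c_i$. Therefore
\[
u(0,0)-u(x_i,0)\ge2\sqrt{\mu_i}.
\]

For (a), take $\mu_i$ proportional to $i^24^{-i}$. The bumps have heights of order $i^42^{-i}$ and shortest sides of order $2^{-i}$. So $\rho$ is H\"older continuous with every exponent less than $1$, while $\sqrt{\mu_i}/|x_i|\to\infty$. The example survives if we remove the points $(0,-1)$ and $(0,2)$ from $\Omega$, and $\rho$ is then $C^\infty$ on $\Omega$. So some condition at the boundary of $\Omega$ is needed in Theorem~\ref{th:main}.

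For (b), take $\mu_i$ proportional to $i^{-3}2^{-i}$. The heights tend to zero, so $\rho$ is continuous, and $\sqrt{\mu_i}/|x_i|^s\to\infty$ for every $s>1/2$.

For (c), put $d_i:=2^{-i-2}i^{-2}$, take $\mu_i$ proportional to $d_i^2$, and replace $E_i'$ by $(x_i,x_i+d_i)\times(1,2)$. The bumps have heights of order $d_i$, so $\rho$ is Lipschitz. The proofs of \eqref{eq:sat} and \eqref{eq:south} are unchanged, and they show that the oscillation of a maximizer $u$ on $E_i'$ is at most $r-c_i=O(d_i)$.

Suppose that $u$ is $C^1$. Then $u_x=0$ on $\{0\}\times[1,2]$, so $\sup_{E_i'}u_x\to0$. By \eqref{eq:sat}, $u$ increases along the vertical midline of $E_i'$ by at least a constant times $d_i/\sup_{E_i'}u_x$. This is a contradiction.

\subsection{Two singular points}
Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ near $0$, and supported in $(-1/10,1/10)$. Below, $c$ is a normalizing constant.

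For (d), let $\sqrt{\rho(z)}:=c\,\zeta(|z|)\log\log(1/|z|)$, which belongs to $W^{1,2}(\R^2)$. A large multiple of $\sgn(x)\sqrt{|x|}+\sgn(y)\sqrt{|y|}$ satisfies \eqref{eq:sat}. So, for large $r$, every maximizer $u$ does. By \eqref{eq:diag}, $(u(h,h)-u(0,0))/h\to\infty$ as $h\downarrow0$.

For (e), let $\rho:=\bigl(c\,(x+y)\,\zeta(x+y)\,\zeta(x-y)\bigr)^2$ and $r:=c\int|s|\zeta(s)\,ds$. The function $c\int_{-\infty}^{x+y}|s|\zeta(s)\,ds$ lies in $\U_r(\Omega)$ and satisfies \eqref{eq:sat}. So every maximizer $u$ satisfies \eqref{eq:diag} along the diagonal $x=y$. The right side of \eqref{eq:diag} over the whole diagonal is $r$, so equality holds on every subsegment. Thus $u(s,s)=u(0,0)+2c\,s|s|$ for small $s$, and $u$ is not twice differentiable at the origin. This completes the proof of Theorem~\ref{th:sharp}.

\section{Making an increasing function of several variables continuous}\label{sec:dim}
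We keep the infimum over levels from \cite[Section~4]{S2}, but replace the supporting planes used there by a geometric mean.

\begin{proof}[Proof of Theorem~\ref{th:dim}]
For $h\in\R^n$ put $g(h):=n\bigl(K\prod_i\max(h_i,0)\bigr)^{1/n}$. This function is continuous and increasing, and it is superadditive on $\R^n_{\ge0}$. With the convention $\sup\emptyset=0$, define
\[
d_s(x):=\sup\{g(x-x'):u(x')>s\},\qquad\tilde u(x):=\inf_{s\ge0}\bigl(s+d_s(x)\bigr).
\]
Only points $x'\le x$ contribute to $d_s(x)$. So the functions $d_s$ are increasing and are equicontinuous on bounded sets, and $\tilde u$ is increasing and continuous. Taking $s=u(x)$ gives $0\le\tilde u(x)\le u(x)$.

Suppose that $\tilde u(x)<u(x)$. For small $h\ge0$, the infimum defining $\tilde u(x+h)$ may be restricted to $s<u(x)$. For such $s$ there are points $x'\le x$ with $u(x')>s$, so superadditivity gives $d_s(x+h)\ge d_s(x)+g(h)$. Hence $\tilde u(x+h)\ge\tilde u(x)+g(h)$. If $\tilde u$ is differentiable at $x$, it follows that $\nabla\tilde u(x)\cdot h\ge g(h)$ for all $h\ge0$. Take $h_i=1/(\partial_i\tilde u(x)+\delta)$ and let $\delta\downarrow0$.
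\end{proof}

\section{Open problems}\label{sec:open}
Our hypothesis is optimal on the Sobolev scale for $\sqrt\rho$. On the H\"older scale, for densities with zeros, we leave a gap between $C^{0,1}$, which does not give a $C^1$ maximizer, and $C^{1,1}$, which does.

\begin{quest}
Does every compactly supported $C^1$ density have a $C^1$ maximizer? Does every compactly supported Lipschitz density have a differentiable one?
\end{quest}

We have ruled out $C^2$ maximizers in general, but not the classes between $C^1$ and $C^2$. Bernard's theorem \cite{Bernard} suggests the following question.

\begin{quest}
If $\rho$ is smooth and positive on the closed unit square, is there a maximizer that is locally $C^{1,1}$ in the open square?
\end{quest}

Finally, we do not know whether the square in Corollary~\ref{cor:main}(b) can be replaced by an arbitrary bounded convex domain.

\end{document}
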